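\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\der}{{\rm d}}
\newcommand{\dz}{\wedge}
\newcommand{\D}{{\cal D}}
\newcommand{\I}{{\cal I}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\gtwo}{\tilde{\mathfrak g}_2}

\begin{document}
\title{Three exterior equations and $G_2$ conformal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nurowski associated a conformal structure of signature $(3,2)$ with every equation $z'=F(x,y,y',y'',z)$ for which $F_{y''y''}\neq0$. He characterized these structures by the reducibility of their normal conformal connection to the split form of $G_2$. We give a short proof of this theorem, in both directions. The metric is obtained by solving three exterior equations for a coframe, which takes only differentiation and algebra. The reduction then follows from $\der^2=0$ and the first Bianchi identity. The proof uses neither Cartan's solution of the equivalence problem nor the theorems of Tanaka and Kostant.
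\end{abstract}

\section{Introduction}

An underdetermined ordinary differential equation
\begin{equation}
z'=F(x,y,y',y'',z),\qquad F_{y''y''}\neq0,\label{monge}
\end{equation}
defines a field of 2-planes on a 5-dimensional space. Cartan \cite{Cartan} solved the equivalence problem for such fields by constructing a coframe on a 14-dimensional bundle. Nurowski \cite{Nur} noticed that a quadratic expression in this coframe descends to a conformal class $[G_{(3,2)}]$ of signature $(3,2)$. Theorem 9 of \cite{Nur} states that this class is an invariant of the equation. It also states that the classes so obtained are exactly those whose $\mathfrak{so}(4,3)$-valued normal conformal connection reduces to a Cartan connection with values in $\gtwo$, the Lie algebra of the split group $\tilde G_2$.

The argument in \cite{Nur} rests on Cartan's reductions and prolongations, and on a calculation of the normal connection which is not printed. Agrachev and Zelenko \cite{AZ} later constructed the conformal class from abnormal extremals. \v Cap and Sagerschnig \cite{CS} constructed it from a generalized contact form, proving its invariance by computing how each ingredient changes under rescaling. Neither construction yields the reduction to $\tilde G_2$ by itself. Hammerl and Sagerschnig \cite{HS1,HS2} proved the characterization in both directions; see also Baraglia \cite{Bar}. These proofs use the theory of parabolic geometries, with the existence theorem for normal Cartan connections and Kostant's computation of Lie algebra cohomology.

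The proof given here takes place on the 5-manifold. A coframe $(\eta^1,\eta^2,\alpha,\xi^1,\xi^2)$ defines the 2-forms
$$\phi=\eta^1\dz\eta^2,\qquad \omega=\eta^1\dz\xi^2-\eta^2\dz\xi^1,\qquad \psi=\xi^1\dz\xi^2,$$
and we ask that
$$\der\phi=\alpha\dz\omega,\qquad \phi\dz(\der\alpha-\psi)=0,\qquad
3\,\der\omega+4\,\alpha\dz\der\alpha\equiv10\,\alpha\dz\psi \mod\phi .$$
The plane field supplies $\phi$ up to a factor. Once $\phi$ is chosen, these equations determine $\alpha$, $\omega$ and $\psi$, and with them the metric. Conformal invariance needs no calculation, because it follows from uniqueness.

Section 2 relates equations (\ref{monge}) to plane fields. Section 3 solves the three equations and shows that they are equivalent to Cartan's first structure equations. Section 4 obtains the normal conformal connection. The result is summarized in Theorem \ref{main}, and an example follows it.

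Apart from textbook facts of local differential geometry, we use two classical results, both stated in Section 4.1. They are the existence and uniqueness of the normal conformal connection, and the description of $\tilde G_2$ as the stabilizer of a 3-form. Cartan's coframe appears only in Section 4.4, where we check that the objects constructed here are those of \cite{Nur}.

Several ideas come from earlier work. The system (\ref{S}) is Cartan's, and the metric (\ref{g}) and the matrix (\ref{A}) are Nurowski's. The closest predecessor of Section 3.1 is \cite{CS}, where a scale is also fixed and a splitting is found in stages. The form $\phi$ is the conformal Killing form of \cite{HS1}. Reading torsion from the derivatives of a 1-form and three 2-forms is modelled on the treatment of ${\bf SU}(2)$-structures in \cite{Conti}, and our first two equations resemble the nearly hypo equations of \cite{FIMU}. Lemma \ref{ricci} is a tensor version of the familiar restriction on the Ricci tensor of a curvature that annihilates a spinor \cite{BFGK}. Lemma \ref{gauge} is a local form of the Weyl structure of a scale \cite{CSl}. What we believe to be new is the use of the three equations, and the resulting proof.

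\section{Equations $z'=F(x,y,y',y'',z)$ and $(2,3,5)$ distributions}

Everything below is smooth, and all forms are local. A rank 2 distribution $\D$ on a 5-manifold $J$ is a {\it $(2,3,5)$ distribution} if $\D'=[\D,\D]$ has rank 3 and $[\D,\D']=TJ$.

Let $\eta=(\eta^1,\eta^2)^T$ be a basis of the annihilator of $\D'$, and let $\alpha$ complete it to a basis of the annihilator of $\D$. We write $\I$ for the algebraic ideal generated by $\eta^1,\eta^2$. The $(2,3,5)$ condition says that there is a coframe $\theta=(\eta,\alpha,\xi)$, with $\xi=(\xi^1,\xi^2)^T$, such that
\begin{equation}
\der\eta\equiv\alpha\dz\xi\mod\I,\qquad\quad
\der\alpha\equiv k\,\xi^1\dz\xi^2\mod\I,\alpha,\qquad k\neq0.\label{gen}
\end{equation}

An equation $z'=F(x,y,y',y'',z)$ defines the distribution $\D_F$ annihilated by
\begin{equation}
\der y-p\,\der x,\qquad \der p-q\,\der x,\qquad \der z-F(x,y,p,q,z)\,\der x.\label{pf}
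\end{equation}
Two equations are {\it equivalent} if a diffeomorphism carries one distribution to the other. The distribution $\D_F$ is spanned by $\partial_q$ and $T=\partial_x+p\partial_y+q\partial_p+F\partial_z$. We have
$$[\partial_q,T]=\partial_p+F_q\partial_z,\qquad [\partial_q,[\partial_q,T]]=F_{qq}\partial_z,\qquad [T,[\partial_q,T]]\equiv-\partial_y\mod\partial_z,$$
so $\D_F$ is a $(2,3,5)$ distribution exactly when $F_{qq}\neq0$. The converse is classical \cite{Gou}.

\begin{theorem}[Goursat]\label{goursat}
Every $(2,3,5)$ distribution is locally of the form $\D_F$ with $F_{qq}\neq0$.
\end{theorem}

We include a proof for completeness. Put $\eta_f=\eta^1+f\eta^2$. By (\ref{gen}), the condition $\eta_f\dz\der\eta_f\dz\der\eta_f=0$ is a single quasilinear first order equation for $f$. Its characteristic direction is the line in $\D$ on which $\xi^1+f\xi^2=0$, so it has local solutions. Take one, and rename $\eta_f$ and $\xi^1+f\xi^2$ as $\eta^1$ and $\xi^1$.

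Since $\eta^1\dz\der\eta^1\neq0$, Darboux's theorem makes $\eta^1$ a multiple of $\der y-p\,\der x$. Then $\der x\dz\der p$ is a nonzero multiple of $\alpha\dz\xi^1$ modulo $\I$. Hence $\der x,\der y,\der p,\eta^2$ are independent and annihilate a nonzero vector field $X$ in $\D$. Let $z$ be a first integral of $X$ independent of $x,y,p$. After the substitution $(x,y,p)\to(p,y-px,-x)$, if necessary, $\der x$ does not vanish on $\D$. Thus $\D$ is annihilated by the forms (\ref{pf}) for some functions $q$ and $F$. The form $\der p-q\,\der x$ is not in $\I$, so by (\ref{gen}) its derivative $\der x\dz\der q$ is nonzero on $\D$. Therefore $Xq\neq0$, and $(x,y,p,q,z)$ are coordinates. This proves the theorem.

\section{Coframes associated with a $(2,3,5)$ distribution}

For ${\bf R}^2$-valued forms we write
$$\bar u=(-u^2,u^1),\qquad \br uv=\bar u\dz v=u^1\dz v^2-u^2\dz v^1.$$
On 1-forms this pairing is symmetric and satisfies
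\begin{equation}
\br uv\dz\br uw=-u^1\dz u^2\dz\br vw,\qquad \br{Nu}v+\br u{Nv}=(\tr N)\br uv\label{id}
\end{equation}
for every $2\times2$ matrix of functions $N$. A coframe $\theta=(\eta,\alpha,\xi)$ defines
$$\phi=\tfrac12\br\eta\eta,\qquad\omega=\br\eta\xi,\qquad\psi=\tfrac12\br\xi\xi,\qquad
\Theta=3\,\der\omega+4\,\alpha\dz\der\alpha-10\,\alpha\dz\psi,$$
and the metric of signature $(3,2)$
\begin{equation}
g=2\eta^1\xi^2-2\eta^2\xi^1+\tfrac43\alpha^2.\label{g}
\end{equation}
All of these are unchanged by the ${\bf SL}(2,{\bf R})$ action $(\eta,\alpha,\xi)\to(M\eta,\alpha,M\xi)$. Note that $\omega\dz\phi=\omega\dz\psi=0$ and $\omega\dz\omega=-2\phi\dz\psi$. Note also that a product of two elements of $\I$ is divisible by $\phi$.

\begin{definition}
A coframe is {\rm distinguished} if
\begin{align}
\der\phi&=\alpha\dz\omega,\tag{I}\\
\der\alpha&\equiv\psi\mod\I,\tag{II}\\
\Theta&\equiv0\mod\phi.\tag{III}
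\end{align}
\end{definition}

\subsection{Solution of the three equations}

Fix a $(2,3,5)$ distribution $\D$ and a {\it scale}, by which we mean a 2-form $\phi=\eta^1\dz\eta^2$ with $\eta$ a basis of the annihilator of $\D'$. We look for distinguished coframes with this $\phi$ in which $\eta=\alpha=0$ defines $\D$. The scale determines $\eta$ up to ${\bf SL}(2,{\bf R})$, so we keep $\eta$ fixed.

\medskip\noindent{\bf Equation (I).}
Start with a coframe satisfying (\ref{gen}). Since $\der\phi=\br{\der\eta}\eta$, there are functions $s=(s^1,s^2)^T$ and $r$ with
$$\der\phi=\alpha\dz\omega+\phi\dz(\br s\xi+r\alpha)=(\alpha-\br s\eta)\dz(\omega+r\phi).$$
So the coframe $(\eta,\ \alpha-\br s\eta,\ \xi+\frac r2\eta)$ solves (I), and we rename it $(\eta,\alpha,\xi)$.

The only 1-forms whose product with $\der\phi$ vanishes are the multiples of $\alpha$. By Cartan's lemma, applied modulo $\alpha$, the general solution of (I) is therefore
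\begin{equation}
\alpha'=\lambda\alpha,\qquad \xi'=\lambda^{-1}(\xi+t\alpha+N\eta),\qquad\tr N=0,\label{free}
\end{equation}
where $\lambda\neq0$ and $t$ is ${\bf R}^2$-valued. All these coframes satisfy (\ref{gen}).

\medskip\noindent{\bf Equation (II).}
Write $\der\alpha\equiv k\psi+\alpha\dz\mu$ modulo $\I$. Under (\ref{free}) we have, modulo $\I$,
$$\der\alpha'\equiv\lambda k\psi+\alpha\dz(\lambda\mu-\der\lambda),\qquad
\psi'\equiv\lambda^{-2}(\psi+\alpha\dz\br t\xi).$$
Thus (II) determines $\lambda=k^{-1/3}$, and then $t$. We now assume (I) and (II). The remaining freedom is $\xi\to\xi+N\eta$ with $\tr N=0$, and it preserves $\alpha$ and $\omega$.

\medskip\noindent{\bf Equation (III).}
We first show that
$$\Theta\in\I,\qquad \alpha\dz\Theta\equiv0\mod\phi,\qquad\omega\dz\Theta=0.$$
Modulo $\I$ we have $\der\omega\equiv\br{\der\eta}\xi\equiv2\alpha\dz\psi$, so $\Theta\equiv(6+4-10)\,\alpha\dz\psi=0$. Next, the derivative of (I) is
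\begin{equation}
\alpha\dz\der\omega=\der\alpha\dz\omega.\label{dI}
\end{equation}
Hence $\alpha\dz\Theta=3(\der\alpha-\psi)\dz\omega$, which is a product of two elements of $\I$. Finally, (\ref{dI}) gives $\alpha\dz\der\alpha\dz\omega=0$, and (II) gives $\omega\dz\omega=-2\phi\dz\der\alpha$. So $\omega\dz\der\omega=-\alpha\dz\omega\dz\der\alpha=0$, and $\omega\dz\Theta=0$.

The first two properties say that
$$\Theta\equiv\alpha\dz\br\eta{S\xi}\mod\phi$$
for a unique matrix $S$. By (\ref{id}), the third says that $\tr S=0$. The change $\xi\to\xi+N\eta$ replaces $\psi$ by $\psi-\br\eta{N\xi}$ modulo $\phi$, so it replaces $S$ by $S+10N$. Thus (III) holds for exactly one $N$, namely $N=-S/10$.

\medskip
We have proved the following.

\begin{proposition}\label{solve}
A $(2,3,5)$ distribution $\D$ and a scale $\phi$ locally admit a distinguished coframe with $\eta^1\dz\eta^2=\phi$ and $\D=\{\eta=\alpha=0\}$. It is unique up to the action of ${\bf SL}(2,{\bf R})$-valued functions.
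\end{proposition}

\subsection{The structure equations}

We now compare (I)--(III) with the system
\begin{equation}
\begin{aligned}
\der\eta&=-(\Gamma+\tfrac32\nu)\dz\eta+\alpha\dz\xi,\\
\der\alpha&=-\nu\dz\alpha+\psi-\br\eta\beta,\\
\der\xi&=-(\Gamma+\tfrac12\nu)\dz\xi-\gamma\dz\eta+\tfrac43\alpha\dz\beta.
\end{aligned}\label{S}
\end{equation}
Here $\nu$ and $\gamma$ are 1-forms, $\beta$ is an ${\bf R}^2$-valued 1-form, and $\Gamma$ is a traceless $2\times2$ matrix of 1-forms. A scalar in a $2\times2$ block always means a multiple of the identity.

Take an arbitrary coframe. The Levi-Civita connection of (\ref{g}) is an $\mathfrak{so}(3,2)$-valued 1-form, so it can be written as
$$\begin{pmatrix}
\Gamma-a&\frac23\xi-\frac43b&-\frac13\alpha-c\\[2pt]
\bar\beta&0&-\frac12\bar\xi+\bar b\\[2pt]
\gamma&\frac43\beta&\Gamma+a
\end{pmatrix},$$
with $\Gamma,\beta,\gamma$ as above, scalar 1-forms $a,c$, and an ${\bf R}^2$-valued 1-form $b$. The vanishing of its torsion reads
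\begin{equation}
\begin{aligned}
\der\eta&=-\Gamma\dz\eta+\alpha\dz\xi+a\dz\eta-\tfrac43\alpha\dz b+c\dz\xi,\\
\der\alpha&=\psi-\br\eta\beta-\br b\xi,\\
\der\xi&=-\Gamma\dz\xi-\gamma\dz\eta+\tfrac43\alpha\dz\beta-a\dz\xi.
\end{aligned}\label{LC}
\end{equation}
For $a=b=c=0$ this is (\ref{S}) with $\nu=0$. The form $\Gamma$ cancels from the derivatives of $\phi,\omega,\psi$, and we obtain
\begin{align}
\der\phi-\alpha\dz\omega&=2a\dz\phi-\tfrac43\alpha\dz\br b\eta+c\dz\omega,\label{dphi}\\
\der\omega&=2\alpha\dz\psi-2\gamma\dz\phi+\tfrac43\alpha\dz(\br\eta\beta-\br b\xi)+2c\dz\psi,\nonumber\\
\der\psi&=-\gamma\dz\omega+\tfrac43\alpha\dz\br\beta\xi-2a\dz\psi,\label{dpsi}\\
\Theta&=-6\gamma\dz\phi+6c\dz\psi-8\alpha\dz\br b\xi.\label{Th}
\end{align}
In particular, every solution of (\ref{S}) with $\nu=0$ is distinguished. Conversely, suppose that the coframe is distinguished. We expand all forms in the coframe and show that $a=b=c=0$.

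\medskip\noindent{\bf The forms $b$ and $c$.}
No monomial in the last two terms of (\ref{Th}) contains $\phi$. So (III) gives
$$3c\dz\psi=4\alpha\dz\br b\xi.$$
Multiplying by $\alpha$ shows that $c$ has no $\eta$-components, so the left side is free of $\eta$. The right side lies in $\I$, because (II) says that $\br b\xi\in\I$. Hence both sides vanish. It follows that $c$ is a combination of $\xi^1,\xi^2$ and that $b$ has no $\eta$-components. Then $\br b\xi$ is both free of $\eta$ and in $\I$, so it is zero. By Cartan's lemma, $b^1$ and $b^2$ are also combinations of $\xi^1,\xi^2$.

The three terms on the right of (\ref{dphi}) now have no monomial in common. By (I) each of them vanishes, which gives $b=0$, $c=0$ and $a\in\I$.

\medskip\noindent{\bf The form $a$.}
Put
$$\kappa=\br\xi\beta+2\alpha\dz\gamma.$$
We now have $\Theta=-6\gamma\dz\phi$, so $\alpha\dz\der\omega=-2\alpha\dz\gamma\dz\phi$. By (\ref{id}), $\der\alpha\dz\omega=\phi\dz\br\xi\beta$. Thus (\ref{dI}) becomes $\phi\dz\kappa=0$, that is, $\kappa\in\I$.

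Next we differentiate $\Theta+6\gamma\dz\phi=0$. Using (I), (\ref{LC}), (\ref{dpsi}) and then (\ref{id}), we find modulo $\phi$
\begin{align*}
0&\equiv4\,\der\alpha\dz\der\alpha-10\,\der\alpha\dz\psi+10\,\alpha\dz\der\psi+6\,\alpha\dz\gamma\dz\omega\\
&\equiv2\,\psi\dz\br\eta\beta-4\,\alpha\dz\gamma\dz\omega-20\,\alpha\dz a\dz\psi\\
&=-2\,\omega\dz\kappa-20\,\alpha\dz a\dz\psi.
\end{align*}
Both $\omega$ and $\kappa$ lie in $\I$, so $\alpha\dz a\dz\psi$ is divisible by $\phi$. Since $a$ is a combination of $\eta^1,\eta^2$, this forces $a=0$.

\medskip
We record the outcome.

\begin{proposition}\label{structure}
A coframe is distinguished if and only if it satisfies (\ref{S}) with $\nu=0$ for some $\Gamma,\beta,\gamma$. In that case $\kappa\in\I$.
\end{proposition}

\section{Conformal metrics of signature $(3,2)$ and $\tilde G_2$ Cartan connections}

\subsection{The normal conformal connection and its reductions}

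Give ${\bf R}^7$ the basis $e_0,\dots,e_6$ and the quadratic form
$$-2v^0v^6+2v^1v^5-2v^2v^4+\tfrac43(v^3)^2.$$
Let $\tilde H\subset{\bf SO}(4,3)$ be the stabilizer of the null line ${\bf R}e_0$. The first classical result that we use is the following (see \cite{Kob} or \cite[Section 1.6]{CSl}).

A conformal class $[g]$ of signature $(3,2)$ has a canonical principal $\tilde H$-bundle $\tilde P$ with an $\mathfrak{so}(4,3)$-valued Cartan connection, the {\it normal conformal connection}. No orientation is needed, since ${\bf CO}(3,2)={\bf R}^*\times{\bf SO}(3,2)$. Along a local section the connection and its curvature have the form
$$A=\begin{pmatrix}-\nu&\rho&0\\ \theta&\Lambda&\rho^\sharp\\0&\theta^\flat&\nu\end{pmatrix},\qquad
K=\der A+A\dz A=\begin{pmatrix}-K_\nu&*&0\\ K_\theta&W&*\\0&*&K_\nu\end{pmatrix}.$$
Here $\theta$ is a coframe whose metric (\ref{g}) belongs to $[g]$, the form $\Lambda$ is $\mathfrak{so}(3,2)$-valued, and $\sharp,\flat$ raise and lower indices. Every such coframe $\theta$, together with any 1-form $\nu$, comes from exactly one section. The forms $\Lambda$ and $\rho$ are then uniquely determined by
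\begin{equation}
K_\theta=0,\qquad K_\nu=0,\qquad\Ric=0,\label{normal}
\end{equation}
where $\Ric(V,Z)=\tr\big(X\mapsto W(X,Z)V\big)$.

The second result concerns the 3-form
$$\Phi=v^{036}+3v^{012}+v^{315}-v^{324}+\tfrac12v^{645},\qquad v^{ijk}=\der v^i\dz\der v^j\dz\der v^k.$$
This is the generic 3-form of split type, and its stabilizer is the 14-dimensional group $\tilde G_2\subset{\bf SO}(4,3)$ \cite{Bry}. The Lie algebra $\gtwo$ consists of the matrices
\begin{equation}
A=\begin{pmatrix}
-\nu&-\bar\delta&-\frac23\gamma&\frac13\bar\beta&0\\[2pt]
\eta&\Gamma+\frac12\nu&\frac23\xi&-\frac13\alpha&\frac13\beta\\[2pt]
\alpha&\bar\beta&0&-\frac12\bar\xi&-\frac12\gamma\\[2pt]
\xi&\gamma&\frac43\beta&\Gamma-\frac12\nu&\delta\\[2pt]
0&-\bar\xi&\frac43\alpha&\bar\eta&\nu
\end{pmatrix},\label{A}
\end{equation}
with blocks of sizes $1,2,1,2,1$ and $\tr\Gamma=0$. Indeed, these matrices annihilate $\Phi$ and depend on 14 parameters. When the entries of (\ref{A}) are 1-forms, the first column of $\der A+A\dz A$ shows that {\it the system (\ref{S}) is the condition $K_\theta=0$}.

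Put $H=\tilde G_2\cap\tilde H$. A {\it reduction} is a principal $H$-subbundle $P\subset\tilde P$ on which the normal connection is $\gtwo$-valued. The connection then restricts to a $\gtwo$-valued Cartan connection on $P$. Any section $s$ along which the connection has the form (\ref{A}) generates a local reduction $sH$. Since $\tilde G_2$ is transitive on null lines, a reduction is the same thing as a holonomy reduction to $\tilde G_2$.

\subsection{From a distinguished coframe to a reduction}

Let $A$ be a 1-form (\ref{A}) whose $\theta$ is a coframe. Put $\D=\{\eta=\alpha=0\}$ and $\D'=\{\eta=0\}$, so that $\D'=\D^\perp$ with respect to $g$. Suppose that $K_\theta=K_\nu=0$.

The identity $\der K=K\dz A-A\dz K$ then gives the first Bianchi identity $W\dz\theta=0$. So $W$ has the pair symmetry of a Riemann tensor, and $\Ric$ is symmetric. Since $K$ is $\gtwo$-valued, (\ref{A}) shows that $W$ has the form
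$$W=\begin{pmatrix}K_\Gamma&0&0\\ *&0&0\\ *&*&K_\Gamma\end{pmatrix},\qquad\tr K_\Gamma=0.$$
Thus every $W(X,Z)$ maps $\D'$ into $\D$ and is traceless on $\D$.

Let $V\in\D'$. The map $X\mapsto W(X,Z)V$ takes values in $\D$, so its trace may be computed on $\D$. For $X\in\D$ we have $g(W(\cdot,\cdot)X,V)=0$, and pair symmetry gives $W(X,V)=0$. The Bianchi identity then gives $W(X,Z)V=W(V,Z)X$, which is traceless as a function of $X\in\D$. Hence $\Ric(V,Z)=0$, and we have proved the following.

\begin{lemma}\label{ricci}
If $K_\theta=K_\nu=0$, then $\Ric$ is a quadratic form in $\eta^1,\eta^2$.
\end{lemma}

Now take a distinguished coframe. Form the matrix (\ref{A}) with $\nu=0$ and with $\Gamma,\beta,\gamma$ from Proposition \ref{structure}. Then $K_\theta=0$ for every $\delta$, and the last diagonal entry of the curvature is
$$K_\nu=\br\eta\delta-\tfrac13\kappa.$$
Since $\kappa\in\I$, we can choose $\delta$ so that $K_\nu=0$.

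We may still add $N\eta$ to $\delta$, with $\tr N=0$. This adds to $\rho$, viewed as a bilinear form, an arbitrary quadratic form $Q$ in $\eta^1,\eta^2$. Such a form has zero trace with respect to $g$. From $W=\der\Lambda+\Lambda\dz\Lambda+\theta\dz\rho+\rho^\sharp\dz\theta^\flat$ we see that $\Ric$ changes by $3Q$. By Lemma \ref{ricci}, one choice of $Q$ gives $\Ric=0$. All of (\ref{normal}) now holds, which proves the next statement.

\begin{proposition}\label{reduce}
If $\theta$ is distinguished, then the normal conformal connection of $[g]$ is $\gtwo$-valued along the section determined by $\theta$ and $\nu=0$.
\end{proposition}

\subsection{From a reduction to a distinguished coframe}

Let $A$ again be a 1-form (\ref{A}) whose $\theta$ is a coframe. Consider the changes of gauge $A\to h^{-1}Ah+h^{-1}\der h$ with $h$ valued in $H$. They preserve the class $[g]$ and the condition $K_\theta=0$. They also preserve the distribution $\{\eta=\alpha=0\}$, because $H$ preserves the kernel of $\Phi(e_0,\cdot,\cdot)$, which is spanned by $e_0,e_4,e_5$. We need two kinds of such changes.

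First take $h^{-1}={\rm diag}(m^{-1},M,1,m^{-1}M,m)$, where $M\in{\bf GL}(2,{\bf R})$ and $m=\det M$. This sends $\theta$ to $(mM\eta,\,m\alpha,\,M\xi)$ and multiplies $\phi$ by $m^3$. For $m=1$ it is the ${\bf SL}(2,{\bf R})$ action of Section 3, and it leaves $\nu$ unchanged.

Next take $h^{-1}=\exp B$, where $B$ is a matrix (\ref{A}) of functions with only one nonzero parameter, $\beta_0$, $\gamma_0$ or $\delta_0$. Then $h$ fixes $e_0$, so the first column of $A$ is simply multiplied by $\exp B$. This preserves $\eta$ and adds to $\nu$, in the three cases,
$$-\tfrac13\br{\beta_0}\xi,\qquad\tfrac23\gamma_0\alpha,\qquad\br{\delta_0}\eta.$$
Applied in this order, the three changes remove the $\xi$-, $\alpha$- and $\eta$-components of $\nu$. This gives the following.

\begin{lemma}\label{gauge}
By an $H$-valued change of gauge one can make $\nu=0$ and make $\eta^1\dz\eta^2$ equal to any prescribed nowhere vanishing multiple of itself.
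\end{lemma}

Let $P$ be a reduction for some conformal class $[g]$. Its sections satisfy (\ref{S}), and hence (\ref{gen}). So they define a $(2,3,5)$ distribution $\D_P=\{\eta=\alpha=0\}$, which does not depend on the section.

Choose any scale $\phi$ for $\D_P$. By Lemma \ref{gauge}, $P$ has a section with $\nu=0$ and $\eta^1\dz\eta^2=\phi$. Its coframe is distinguished, by Proposition \ref{structure}. By Proposition \ref{solve}, the coframe is determined by $\D_P$ and $\phi$ up to ${\bf SL}(2,{\bf R})\subset H$. It determines $[g]$ and, together with $\nu=0$, the section itself. Hence {\it the pair $([g],P)$ is determined by $\D_P$}.

Conversely, let $\D$ be a $(2,3,5)$ distribution. Propositions \ref{solve} and \ref{reduce} give, near each point and for each scale, a pair $([g],P)$ with $\D_P=\D$. By the uniqueness just proved, these pairs do not depend on the scale and agree on overlaps. They therefore define a global pair $([g_\D],P_\D)$.

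\subsection{The metrics $G_{(3,2)}$}

It remains to identify this pair with the one in \cite{Nur}. That paper uses Cartan's forms $\theta^1,\dots,\theta^5,\Omega_1,\dots,\Omega_9$, for which $\theta^1=\theta^2=\theta^3=0$ defines $\D_F$. Pull them back to $J$ by a local section and put
$$\eta=\binom{\theta^1}{\theta^2},\qquad\alpha=\theta^3,\qquad\xi=\binom{\theta^4}{\theta^5},\qquad\nu=\Omega_1+\Omega_4,$$
$$\Gamma+\tfrac12\nu=\begin{pmatrix}\Omega_1&\Omega_2\\ \Omega_3&\Omega_4\end{pmatrix},\qquad
\beta=\binom{\Omega_6}{-\Omega_5},\qquad\gamma=\Omega_7,\qquad\delta=\binom{\Omega_9}{-\Omega_8}.$$
Then the equations of \cite[Theorem 8]{Nur} become (\ref{S}), and the quadratic form defining $[G_{(3,2)}]$ becomes (\ref{g}). The connection $\omega_{\tilde G_2}$ of \cite{Nur} becomes (\ref{A}) after a constant rescaling of $e_3$. By Lemma \ref{gauge} and Proposition \ref{structure}, a change of gauge makes the coframe distinguished. Hence $[G_{(3,2)}]=[g_{\D_F}]$.

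The connections agree as well. The formulae for $\der\Omega_1$ and $\der\Omega_4$ in \cite{Nur} show that $K_\nu=0$. By Lemma \ref{ricci}, only three components of $\Ric$ can then be nonzero. The formulae for the $\der\Omega_\mu$ give them as $(\frac38-\frac34+\frac38)c_i=0$ for $i=1,2,3$, where the $c_i$ are the curvature coefficients so named in \cite{Nur}. So $\omega_{\tilde G_2}$ satisfies (\ref{normal}), and it is the connection on $P_{\D_F}$.

Sections 4.3 and 4.4, together with Theorem \ref{goursat}, prove the following theorem. Part 3 holds because the maps $\D\mapsto([g_\D],P_\D)$ and $P\mapsto\D_P$ commute with diffeomorphisms.

\begin{theorem}[Nurowski]\label{main}\leavevmode
\begin{enumerate}
\item[1)] Every $(2,3,5)$ distribution $\D$, and in particular every equation (\ref{monge}), determines a conformal class $[g_\D]$ of signature $(3,2)$. It also determines a reduction $P_\D$ of the normal conformal connection of $[g_\D]$ to a $\gtwo$-valued Cartan connection. The class is represented by (\ref{g}) for any distinguished coframe of $\D$.
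\item[2)] Every reduction, of any conformal class of signature $(3,2)$, arises in this way from exactly one $\D$. Thus the normal connection of a conformal class is reducible to a $\gtwo$-valued Cartan connection if and only if the class is $[g_\D]$ for some $\D$. Locally, every such class comes from an equation (\ref{monge}).
\item[3)] A diffeomorphism carries $\D_1$ to $\D_2$ if and only if it carries $([g_{\D_1}],P_{\D_1})$ to $([g_{\D_2}],P_{\D_2})$. In particular, the conformal invariants of $[g_{\D_F}]$ are invariants of the equation, and the reduced connection is a complete invariant.
\item[4)] For an equation (\ref{monge}) the class is $[G_{(3,2)}]$ and the reduced connection is $\omega_{\tilde G_2}$.
\end{enumerate}
\end{theorem}

The reduction cannot be omitted from part 3, since different distributions may have the same conformal class \cite{SW}. Part 4 uses the definition of $[G_{(3,2)}]$ by Cartan's coframe. Its long expansion in the derivatives of a general $F$, printed in \cite{Nur}, is not needed and is not rederived here. The following example checks it in a special case.

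\medskip\noindent{\bf Example}\\
Let $F=F(q)$, and put $h=(F'')^{-1/3}$ and $\pi=\der p-q\,\der x$. The coframe
$$\eta^1=\der y-p\,\der x,\qquad\eta^2=\der z-F\der x-F'\pi,\qquad\alpha=-h^{-1}\pi,$$
$$\xi^1=h\,\der x+h'\pi,\qquad\xi^2=-h^{-2}\der q$$
satisfies $\der\eta=\alpha\dz\xi$ and $\der\alpha=\psi$, so (I) and (II) hold. Since $\der\xi^1=h''\der q\dz\pi$ and $\der\xi^2=0$, we get
$$\Theta=3h^3h''\,\alpha\dz\eta^2\dz\xi^2.$$
Equation (III) is therefore solved by adding $\frac3{10}h^3h''\eta^2$ to $\xi^1$. The resulting metric is given by
\begin{align*}
-15(F'')^{10/3}g={}&30(F'')^4\eta^1\der q+30(F'')^3\eta^2\der x-10(F'')^2F'''\eta^2\pi\\
&+\big(4(F''')^2-3F''F''''\big)(\eta^2)^2-20(F'')^4\pi^2,
\end{align*}
in agreement with Example 6 of \cite{Nur}.

\end{document}
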